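\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem~A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\XX{\mathbb{X}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\bi{\mathbf{i}}
\def\bk{\mathbf{k}}
\def\D{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
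\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\eps{\epsilon}
\def\ns{\widehat{\sigma}}
\def\nt{\widehat{\tau}}
\def\np{\widehat{\cP}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\QStab}{QStab}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\ind}{ind}
\def\OStab{\QStab^{\oplus}}

\title{$q$-Stability conditions via torsion pairs and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 14F08}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Ikeda and Qiu on $q$-stability conditions, which consists of a deformation theorem, a reduction theorem for orbit categories, and the construction of the manifold of induced $q$-stability conditions.
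Bridgeland's deformation theorem is not assumed. We prove it, for Grothendieck groups of any rank, using torsion pairs in a fixed heart. The rigidity of nearby stability conditions with equal central charges then gives $\XX$-equivariance, closedness of the reduction map and compatibility of the induced charts.

\vskip .3cm
{\parindent=0pt \it Key words:}
$q$-stability conditions, torsion pairs, orbit categories, Calabi-Yau-$\XX$ categories
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

%=========================================================
\section{Introduction}
%=========================================================
\subsection{Stability conditions and their $q$-deformation}

A stability condition $\sigma=(Z,\cP)$ on a triangulated category pairs a central charge with a slicing, and Bridgeland \cite{B} proved that small deformations of $Z$ lift to deformations of $\sigma$. Ikeda and Qiu \cite{IQ} developed a version of this theory for a triangulated category $\D_\XX$ with a second shift $[\XX]$. They require that
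\begin{equation}\label{eq:R}
    K(\D_\XX)\cong R^n,\qquad R=\ZZ[q^{\pm1}],\qquad q\cdot[E]=[E[\XX]],
\end{equation}
and they study stability conditions on which $[\XX]$ acts as a complex number $s$:
\begin{equation}\label{eq:q}
    Z(E[\XX])=e^{\bi\pi s}Z(E),\qquad \cP(\phi)[\XX]=\cP(\phi+\Re s).
\end{equation}
Their main theorem describes the spaces of such $q$-stability conditions. Its proof rests on the construction of the deformed slicing in \cite[\S7]{B}, which is reopened to check \eqref{eq:q}. The same route is taken in \cite{QZ} for fusion actions. Bayer's short proof of the deformation property \cite{Ba} does not directly replace it, since it counts classes in a lattice of finite rank and $K(\D_\XX)$ has infinite rank.

\subsection{Torsion pairs and rigidity}

Our proof has two ingredients.
\begin{itemize}
\item \emph{Torsion pairs.} As in \cite{Ba}, we move the real and imaginary parts of the central charge separately, so that the heart stays fixed. The new central charge $W$ and a phase $\psi$ define a weight $\Im(e^{-\bi\pi\psi}W)$ in the sense of King \cite{Ki}, and hence a candidate torsion pair, as in \cite{BKT}. A minimal subobject argument shows that it is a torsion pair. The torsion subobjects form the Harder--Narasimhan (HN) filtration, in the spirit of \cite{Tr}. This takes about a page. It needs neither the comparison of semistability in different thin subcategories of \cite{B} nor the polygons and quadratic forms of \cite{Ba}.
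\item \emph{Rigidity.} Nearby stability conditions with equal central charges coincide \cite[Lemma~6.4]{B}. This is the usual way to deform invariant stability conditions, cf.\ \cite{MMS,DHL}. We apply it in each of the three parts of the theorem, and never look inside the deformed slicing again.
\end{itemize}

\subsection{Hulls and charts}

Two steps that the theorem requires are not carried out in \cite{IQ}, and we include them.

First, the reduction $\D_N$ is the triangulated \emph{hull} of an orbit category, while the slicing of \cite[Construction~4.2]{IQ} contains only objects of the orbit category. The remaining objects are treated in Section~\ref{sec:hull}, which can be skipped when there are none. That section adapts Higman's linearization \cite{Hi} and Waldhausen's Mayer--Vietoris presentations \cite{W}, and uses noetherian hearts at rational central charges as in \cite{AP}. Related transfers of stability conditions along other functors are found in \cite{MMS,To,Ha,Fu}.

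Second, one $q$-stability condition can be induced from several $\XX$-baric hearts. We check that the resulting charts are compatible and that the space they cover is Hausdorff.

\subsection{Content}

Section~\ref{sec:def} proves the deformation property. Sections~\ref{sec:q}, \ref{sec:red} and~\ref{sec:ind} recall the relevant definitions and prove the three parts of the following result.

\begin{thma}[{\cite[Theorem~A]{IQ}}]
Suppose that $\D_\XX$ satisfies \eqref{eq:R}.
\begin{enumerate}
\item For each $s\in\CC$, the central charge map $\QStab_s\D_\XX\to\Hom_R(K(\D_\XX),\CC_s)$ is a local homeomorphism. Hence $\QStab_s\D_\XX$ is an $n$-dimensional complex manifold.
\item If $\D_\XX$ is $N$-reductive, then $\QStab_N\D_\XX$ embeds canonically in $\Stab\D_N$ as an open and closed complex submanifold.
\item If $\D_\XX$ is Calabi-Yau-$\XX$, then the induced open $q$-stability conditions form an $(n+1)$-dimensional complex manifold $\OStab\D_\XX$.
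\end{enumerate}
\end{thma}

We keep the conventions of \cite[\S3]{IQ}. In particular, stability spaces consist of locally finite stability conditions, and the $q$-support property asks for the existence of a lattice, which may depend on $\sigma$. Appendix~\ref{sec:ex} shows that part~(1) fails without either convention. The application to cluster categories, \cite[Theorem~B]{IQ}, is independent of Theorem~A and is not discussed.

%=========================================================
\section{Deformation via torsion pairs}\label{sec:def}
%=========================================================
\subsection{Bridgeland stability conditions}\label{sec:B}

Let $\sigma=(Z,\cP)$ be a stability condition on a triangulated category $\D$ \cite[Definition~1.1]{B}. We write $\phi^\pm(E)$ for the extreme HN phases of $E$, and $\cP(I)$ for the objects whose HN phases lie in an interval $I$. Each $\cP(\phi,\phi+1]$ is a heart, by which we always mean the heart of a bounded t-structure. Extension closure is denoted by $\<-\>$, and $\mathcal{X}*\mathcal{Y}$ is the class of middle terms of triangles $X\to E\to Y$ with $X\in\mathcal{X}$, $Y\in\mathcal{Y}$. For a function $\nu\colon K(\D)\to\CC$ put
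\[
    \norm{\nu}_\sigma=\sup\{\,|\nu(E)|/|Z(E)| \mid E\text{ is $\sigma$-semistable}\,\}.
\]
We use the following foundational facts.
\begin{itemize}
\item[(B1)] A full additive subcategory $\cA$ is a heart if and only if $\Hom(\cA[k],\cA)=0$ for $k>0$ and every object lies in some $\cA[k_1]*\dots*\cA[k_m]$ with $k_1>\dots>k_m$ \cite[Lemma~3.2]{B}.
\item[(B2)] A \emph{stability function} on a heart $\cA$ is a homomorphism $K(\cA)\to\CC$ sending nonzero objects to nonzero numbers of phase in $(0,1]$. Stability conditions with $\cP(0,1]=\cA$ correspond to stability functions for which all objects of $\cA$ have HN filtrations \cite[Proposition~5.3]{B}.
\item[(B3)] The distance $d(\cP,\cQ)=\sup_{E\ne0}|\phi^\pm_\cP(E)-\phi^\pm_\cQ(E)|$ is at most $\eps$ if and only if $\cQ(\phi)\subset\cP[\phi-\eps,\phi+\eps]$ for all $\phi$ \cite[Lemma~6.1]{B}.
\item[(B4)] In Bridgeland's metric topology, the sets $\{(W,\cQ)\mid d(\cP,\cQ)<\eps,\ \norm{W-Z}_\sigma<\eps\}$ form a neighbourhood basis at $\sigma$ \cite[Proposition~8.1]{B}.
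\end{itemize}

Let $I$ have length $|I|<1$. A \emph{strict subobject} of $E$ in $\cP(I)$ is given by a triangle $E'\to E\to E''$ with all terms in $\cP(I)$. The category $\cP(I)$ has \emph{finite length} if strict subobjects satisfy both chain conditions. This property passes to any $\cQ(J)\subset\cP(I)$. We call $\sigma$ \emph{locally finite} if, for some $\ell>0$, all $\cP(I)$ with $|I|\le\ell$ have finite length. Note that
\begin{equation}\label{eq:gap}
    \inf_{E\text{ semistable}}|Z(E)|>0\quad\Longrightarrow\quad
    \cP(I)\text{ has finite length whenever }|I|<1.
\end{equation}
Indeed, if $\phi$ is the midpoint of $I$, then the additive function $\Re(e^{-\bi\pi\phi}Z)$ has a positive lower bound on the nonzero objects of $\cP(I)$.

\subsection{Two lemmas}

The first lemma is a form of \cite[Lemmas~6.2 and~6.4]{B}.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\sigma=(Z,\cP)$ and $\tau=(W,\cQ)$ be stability conditions with $d(\cP,\cQ)<1/4$.
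\begin{enumerate}
\item If $W=Z$, then $\tau=\sigma$.
\item If $\norm{W-Z}_\sigma\le1/2$ and $|\nu|$ is subadditive, then $\norm{\nu}_\tau\le5\norm{\nu}_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $0\ne E\in\cP(\phi)$, and let $A\to E\to B$ split off its first $\tau$-HN factor. Then $B\in\cP(<\phi+\frac12)$, so $A$, an extension of $E$ by $B[-1]$, lies in $\cP(\le\phi)$. Also $A\in\cP(>\phi-\frac12)$. Hence the phase of $Z(A)$ is at most $\phi$, and $E\in\cQ(\phi-\frac14,\phi]$. As $Z(E)$ has phase $\phi$, this forces $E\in\cQ(\phi)$. The other inclusion is symmetric.

(2) Let $E\in\cQ(\psi)$ have $\sigma$-HN factors $A_i$. Then
\[
    |W(E)|=\sum\Re\big(e^{-\bi\pi\psi}W(A_i)\big)\ge\big(\cos\tfrac\pi4-\tfrac12\big)\sum|Z(A_i)|\ge\tfrac15\sum|Z(A_i)|,
\]
while $|\nu(E)|\le\norm{\nu}_\sigma\sum|Z(A_i)|$.
\end{proof}

\begin{lemma}\label{lem:HN}
Let $W$ be a stability function on a heart $\cA$, with phase function $w$. For $\psi$ in a dense subset of $(0,1)$, let $(\cT_\psi,\cF_\psi)$ be a torsion pair in $\cA$ with $w>\psi$ on $\cT_\psi\setminus0$ and $w\le\psi$ on $\cF_\psi\setminus0$. Then the torsion subobjects $E^\psi\subset E$ decrease with $\psi$. If each $E\in\cA$ has only finitely many of them, then there is a stability condition $(W,\cQ)$ with $\cQ(0,1]=\cA$ and $\cQ(\psi,1]=\cT_\psi$.
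\end{lemma}
\begin{proof}
For $\psi<\psi'$ we have $\cT_{\psi'}\cap\cF_\psi=0$, so $\cT_{\psi'}\subset\cT_\psi$. Consider the finite filtration formed by $0$, $E$ and the $E^\psi$. For every $\psi$, the factors below $E^\psi$ lie in $\cT_\psi$ and those above it lie in $\cF_\psi$. So the phases of the factors strictly decrease. Each factor $G$ is semistable, because a subobject $G'$ with $w(G')>\psi>w(G)$ would exclude $G$ from both $\cT_\psi$ and $\cF_\psi$. This is therefore an HN filtration, in which $E^\psi$ collects the factors of phase $>\psi$. Now apply (B2).
\end{proof}

\subsection{The deformation property}

\begin{proposition}\label{pp:lift}
Let $\sigma=(Z,\cP)$ be a stability condition and $0<\eps\le1/20$. Suppose that $\cP(I)$ has finite length whenever $|I|\le5\eps$. Then each homomorphism $W\colon K(\D)\to\CC$ with $\norm{W-Z}_\sigma\le\eps/2$ is the central charge of a locally finite stability condition $(W,\cQ)$ with $d(\cP,\cQ)\le2\eps$.
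\end{proposition}
\begin{proof}
In Steps I and II we work under the following hypotheses instead:
\[
    \Im W=\Im Z,\qquad \norm{W-Z}_\sigma<\sin\pi\eps,\qquad \cP(I)\text{ has finite length for }|I|\le3\eps.
\]
Then $W$ is a stability function on $\cA=\cP(0,1]$, and it changes the phase of each $\sigma$-semistable object by less than $\eps$. For $E\in\cA$, let $E_{>a}$ be the term of its $\sigma$-HN filtration that collects the phases $>a$.

\textbf{Step I. Torsion pairs.}
Fix $\psi\in(0,1)$ and put $\theta=\Im(e^{-\bi\pi\psi}W)$. Define
\begin{align*}
    \cT_\psi&=\{E\in\cA\mid\theta>0\text{ on all nonzero quotients of }E\},\\
    \cF_\psi&=\{E\in\cA\mid\theta\le0\text{ on all subobjects of }E\}.
\end{align*}
These classes are closed under extensions, and $\Hom(\cT_\psi,\cF_\psi)=0$. On nonzero objects of $\cA$, the weight $\theta$ is positive in $\cP(>\psi+\eps)$ and negative in $\cP(\le\psi-\eps)$. So such objects lie in $\cT_\psi$ and $\cF_\psi$ respectively. It remains to decompose an object $G$ of the finite length category $\cA\cap\cP(\psi-\eps,\psi+\eps]$.

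For a subobject $H\subset G$ in $\cA$, let $H^\sharp\subset G$ be the preimage of $(G/H_{>\psi-\eps})_{>\psi+\eps}$. Both $H^\sharp$ and $G/H^\sharp$ lie in $\cP(\psi-\eps,\psi+\eps]$, so $H^\sharp$ is strict. It is obtained from $H$ by removing a part of negative weight and adding a part of positive weight. Thus
\begin{equation}\label{eq:sharp}
    \theta(H^\sharp)\ge\theta(H),\quad\text{with equality only if }H^\sharp=H.
\end{equation}
Suppose $G\notin\cF_\psi$. By \eqref{eq:sharp} it has a strict subobject of positive weight. Let $H$ be a minimal one. We claim that $H\in\cT_\psi$. Let $L\subset H$ satisfy $\theta(H/L)\le0$, and form $L^\sharp$ inside $H$. Then $\theta(L^\sharp)\ge\theta(L)\ge\theta(H)>0$. Minimality gives $L^\sharp=H$, and then \eqref{eq:sharp} gives $L=H$. This proves the claim.

Now take any $G$, and let $G'$ be maximal among its strict subobjects in $\cT_\psi$. By the claim, $G/G'\in\cF_\psi$. Applying this to $G=E_{>\psi-\eps}/E_{>\psi+\eps}$ and taking the preimage of $G'$, we find $E^\psi\subset E$ with
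\begin{equation}\label{eq:sandwich}
    E^\psi\in\cT_\psi\cap\cP(>\psi-\eps),\qquad E/E^\psi\in\cF_\psi\cap\cP(\le\psi+\eps).
\end{equation}
So $(\cT_\psi,\cF_\psi)$ is a torsion pair.

\textbf{Step II. The slicing.}
For $\psi\in[a,a+\eps]$, the objects $E^\psi/E_{>a+2\eps}$ form a chain of strict subobjects of $E_{>a-\eps}/E_{>a+2\eps}$ in $\cP(a-\eps,a+2\eps]$, by \eqref{eq:sandwich}. Such a chain is finite. Hence there are finitely many $E^\psi$, and Lemma~\ref{lem:HN} gives a stability condition $(W,\cQ)$. If $E\in\cQ(\phi)$ with $\phi\in(0,1]$, then $E^\psi=E$ for $\psi<\phi$ and $E^\psi=0$ for $\psi\ge\phi$. So \eqref{eq:sandwich} and (B3) give $d(\cP,\cQ)\le\eps$.

\textbf{Step III. The general case.}
Apply the above to $W_1=\Re W+\bi\Im Z$. We obtain $\sigma_1=(W_1,\cP_1)$ with $d(\cP,\cP_1)\le\eps$, so $\cP_1(I)$ has finite length for $|I|\le3\eps$. By Lemma~\ref{lem:rigid}(2),
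\[
    \norm{W-W_1}_{\sigma_1}\le5\eps/2<\sin\pi\eps.
\]
The difference $W-W_1$ becomes real when we multiply central charges by $\bi$ and shift phases by $1/2$. So Steps I and II apply again, and give $(W,\cQ)$ with $d(\cP_1,\cQ)\le\eps$. Finally, $\cQ(I)$ has finite length for $|I|\le\eps$.
\end{proof}

\begin{corollary}\label{cor:chart}
Let $\nu\colon K(\D)\to\RR_{\ge0}$ be subadditive. Let $V\subset\Hom(K(\D),\CC)$ be a finite-dimensional complex subspace, each of whose elements is bounded by a multiple of $\nu$. Let $\Stab_V\D$ be the space of locally finite $\sigma=(Z,\cP)$ with $Z\in V$ and $\norm{\nu}_\sigma<\infty$. Then the central charge map $\Stab_V\D\to V$ is a local homeomorphism.
\end{corollary}
\begin{proof}
For $\sigma\in\Stab_V\D$, the function $\norm{\cdot}_\sigma$ is finite on $V$, hence a norm. So the map is continuous by (B4). It is locally injective by Lemma~\ref{lem:rigid}(1). It is open because Proposition~\ref{pp:lift} applies for all small $\eps$, and the lifts lie in $\Stab_V\D$ by Lemma~\ref{lem:rigid}(2).
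\end{proof}

If $K(\D)\cong\ZZ^n$, take $\nu$ to be a norm and $V=\Hom(K(\D),\CC)$. This gives the usual manifold $\Stab\D$ of stability conditions with the support property.

%=========================================================
\section{$q$-Stability conditions}\label{sec:q}
%=========================================================
\subsection{The $q$-support property}

From now on $\D_\XX$ satisfies \eqref{eq:R}. Fix $s\in\CC$ and put $z=e^{\bi\pi s}$. Let $\CC_s$ be $\CC$ with $q$ acting by $z$, and let $V_s=\Hom_R(K(\D_\XX),\CC_s)\cong\CC^n$. An $R$-basis $e_1,\dots,e_n$ of $K(\D_\XX)$ determines a lattice and a norm
\[
    \Gamma=\bigoplus_i\ZZ e_i,\qquad \nu\Big(\sum_{i,j}a_{ij}q^je_i\Big)=\sum_{i,j}|a_{ij}|\,|z|^j.
\]
Each element of $V_s$ is bounded by a multiple of $\nu$. Since $\nu(q\alpha)=|z|\nu(\alpha)$, the triangle inequality shows that any two bases give equivalent norms.

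\begin{definition}[{\cite[Definitions~3.7 and~3.8]{IQ}}]
The space $\QStab_s\D_\XX$ consists of the locally finite stability conditions $\sigma$ that satisfy \eqref{eq:q} and, for some basis, the following two conditions.
\begin{itemize}
\item[(S)] $\norm{\nu}_\sigma<\infty$.
\item[(H)] Given a semistable $E$ with $[E]\in\Gamma$, there is $N_0$ such that $\Hom(E,F[k\XX])$ and $\Hom(F,E[k\XX])$ vanish for all $|k|>N_0$ and all stable $F$ with $[F]\in\Gamma$.
\end{itemize}
\end{definition}

The definition in \cite{IQ} also asks that each semistable class be a $q$-power multiple of one in $\Gamma[q]$. This is automatic from \eqref{eq:q}.

\subsection{Proof of the deformation theorem}

Let $\cM_s\subset\Stab_{V_s}\D_\XX$ be the subset defined by \eqref{eq:q}. Thus $\cM_s$ is defined like $\QStab_s\D_\XX$, but without (H).

\begin{lemma}\label{lem:equiv}
If $(Z,\cP)\in\cM_s$, $(W,\cQ)\in\Stab_{V_s}\D_\XX$ and $d(\cP,\cQ)<1/8$, then $(W,\cQ)\in\cM_s$. In particular, $\cM_s$ is open and closed in $\Stab_{V_s}\D_\XX$.
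\end{lemma}
\begin{proof}
Put $\cQ'(\phi)=\cQ(\phi-\Re s)[\XX]$. Since $W\in V_s$, the pair $(W,\cQ')$ is a stability condition. The operation $\cQ\mapsto\cQ'$ is an isometry that fixes $\cP$, so $d(\cQ,\cQ')<1/4$. By rigidity, $\cQ'=\cQ$.
\end{proof}

\begin{lemma}\label{lem:H}
$\QStab_s\D_\XX$ is open and closed in $\cM_s$. If $n\ge2$, the two spaces are equal.
\end{lemma}
\begin{proof}
If $n=1$, the orbits of the natural $\CC$-action on $\cM_s$ are open by Corollary~\ref{cor:chart}. This action does not change the (semi)stable objects, so it preserves (H).

Let $n\ge2$, $\sigma\in\cM_s$ and $C=\norm{\nu}_\sigma$. We find a lattice containing no semistable class, so that (H) holds trivially. The real polynomial $q(q-z)(q-\bar z)$ vanishes at $z$. Approximate it by a rational polynomial and multiply by a large, sufficiently divisible integer. This gives $p\in\ZZ q+\ZZ q^2+\ZZ q^3$ such that $f_1=e_1+pe_2$ satisfies $\nu(f_1)>C|Z(f_1)|$. For a large integer $m$, the elements $f_i=e_i+mq^{4i}f_1$ $(2\le i\le n)$ satisfy the same inequality. The $f_i$ form an $R$-basis, and no monomial $q^je_k$ occurs in two of them. Hence each nonzero $\alpha=\sum a_if_i$ with $a_i\in\ZZ$ has $\nu(\alpha)=\sum|a_i|\nu(f_i)>C|Z(\alpha)|$, and is not a semistable class.
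\end{proof}

Theorem~A(1) follows from Corollary~\ref{cor:chart} and these two lemmas.

%=========================================================
\section{Reduction}\label{sec:red}
%=========================================================
\subsection{Reductions of stability conditions}

Let $N$ be an integer and $\Phi=[\XX-N]$. Let $\D_N$ be the triangulated hull of the orbit category $\D_\XX/\Phi$ (see \cite{Ke,FKQ}), with projection $\rho\colon\D_\XX\to\D_N$. We use only that the orbit category is a full subcategory which generates $\D_N$ as a thick subcategory. In particular,
\begin{equation}\label{eq:orbit}
    \Hom(\rho E,\rho F)=\bigoplus_{k\in\ZZ}\Hom(E,\Phi^kF).
\end{equation}
Assume that $\D_\XX$ is \emph{$N$-reductive} \cite[Definition~4.1]{IQ}. This means that $\rho$ is exact and identifies $K(\D_N)$ with the specialization $\ZZ^n$ of $K(\D_\XX)$ at $q=(-1)^N$. Then $\Hom(K(\D_N),\CC)=V_N$. For $(Z,\cP)\in\cM_N$, the functor $\Phi$ preserves every $\cP(\phi)$.

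\begin{definition}
A \emph{reduction} of $\sigma=(Z,\cP)\in\cM_N$ is a stability condition $(Z,\cQ)$ on $\D_N$ with
\[
    \cQ(>\phi)=\<\rho\cP(>\phi)\>\qquad\text{for all }\phi\in\RR.
\]
\end{definition}

A reduction is unique if it exists.

\begin{lemma}\label{lem:isom}
If $(Z,\cQ)$ and $(Z',\cQ')$ are the reductions of $(Z,\cP)$ and $(Z',\cP')$, then $\rho\cP(\phi)\subset\cQ(\phi)$ and $d(\cQ,\cQ')=d(\cP,\cP')$.
\end{lemma}
\begin{proof}
By \eqref{eq:orbit}, $\rho\cP(\phi)$ is right orthogonal to $\cQ(>\phi)$. It also lies in $\cQ(>\phi')$ for all $\phi'<\phi$, hence in $\cQ(\phi)$. So the faithful functor $\rho$ preserves $\phi^\pm$, and $d(\cP,\cP')\le d(\cQ,\cQ')$. Conversely, if $d(\cP,\cP')\le\eps$, then $\cQ(>\phi+\eps)\subset\cQ'(>\phi)$ and $\cQ'(>\phi+\eps)\subset\cQ(>\phi)$. These inclusions and their right orthogonals give $d(\cQ,\cQ')\le\eps$.
\end{proof}

Call a central charge \emph{rational} if it takes values in $\QQ[\bi]$. Rational charges are dense in $V_N$.

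\begin{proposition}\label{pp:rat}
Every $\sigma\in\cM_N$ with rational central charge has a reduction.
\end{proposition}

If $\rho$ is essentially surjective, take $\cQ(\phi)=\rho\cP(\phi)$: the Hom-vanishing follows from \eqref{eq:orbit}, and $\rho$ transports HN filtrations. The general case is proved in Section~\ref{sec:hull}.

\subsection{Proof of the reduction theorem}

Here $|z|=1$, so $\nu\ge1$ on nonzero classes. By \eqref{eq:gap}, Proposition~\ref{pp:lift} applies with every $\eps\le1/20$ at every point of $\cM_N$ and of $\Stab\D_N$. The lifts stay in these spaces, by Lemmas~\ref{lem:rigid}(2) and~\ref{lem:equiv}.

\begin{lemma}\label{lem:norm}
If $\tau$ is the reduction of $\sigma$, then $\norm{U}_\sigma\le\norm{U}_\tau\le40\norm{U}_\sigma$ for all $U\in V_N$, and $\tau\in\Stab\D_N$.
\end{lemma}
\begin{proof}
The first inequality holds because $\rho$ preserves semistability. Let $M$ be $\tau$-semistable. A rational $W$ with $\norm{W-Z}_\sigma\le1/40$ lifts to a point of $\cM_N$ whose slicing is within $1/10$ of that of $\sigma$. The slicing of its reduction is then within $1/10$ of that of $\tau$, so $\Re\big(W(M)/Z(M)\big)\ge0$. By density, this holds for all $W$ in the ball. Taking $W=Z+\lambda U$ for all $\lambda\in\CC$ with $\norm{\lambda U}_\sigma\le1/40$ gives $|U(M)|\le40\norm{U}_\sigma|Z(M)|$. For the coordinate functions $U$ on $K(\D_N)$, this is the support property. Local finiteness follows from \eqref{eq:gap}.
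\end{proof}

\begin{lemma}\label{lem:limit}
Let $\tau_j\in\Stab\D_N$ be the reduction of $\sigma_j\in\cM_N$ for $j\ge1$. If one of the two sequences converges, then so does the other, and $\lim\tau_j$ is the reduction of $\lim\sigma_j$.
\end{lemma}
\begin{proof}
Write $\sigma_j=(Z_j,\cP_j)$, $\tau_j=(Z_j,\cQ_j)$ and $Z=\lim Z_j$. By Lemmas~\ref{lem:rigid}(2) and~\ref{lem:norm}, both $\norm{Z-Z_j}_{\sigma_j}$ and $\norm{Z-Z_j}_{\tau_j}$ tend to $0$. So Proposition~\ref{pp:lift} deforms the terms of the other sequence to central charge $Z$, moving their slicings by distances that tend to $0$. These slicings form a Cauchy sequence by Lemma~\ref{lem:isom}. By rigidity, the deformed terms are eventually all equal, and their common value is the desired limit.

Let $\cP$ and $\cQ$ be the two limiting slicings. An object of $\cQ(>\phi)$ lies in $\cQ(>\phi+2\delta)$ for some $\delta>0$. For large $j$ it therefore lies in
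\[
    \cQ_j(>\phi+\delta)=\<\rho\cP_j(>\phi+\delta)\>\subset\<\rho\cP(>\phi)\>.
\]
In the same way $\rho\cP(>\phi)\subset\cQ(>\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~A(2)]
Points with rational central charge are dense in $\cM_N$. By Proposition~\ref{pp:rat} and Lemma~\ref{lem:limit}, reduction defines a map $\iota_N\colon\cM_N\to\Stab\D_N$ that is continuous and has closed image. It is injective by Lemma~\ref{lem:isom}. It preserves central charges, so it is a local biholomorphism and its image is open. Now restrict it to the open and closed subset $\QStab_N\D_\XX$.
\end{proof}

\subsection{The triangulated hull}\label{sec:hull}

The decomposition \eqref{eq:orbit} grades morphisms by the \emph{degree} $k$, and there are isomorphisms $\rho\Phi^kF\to\rho F$ of degree $k$. Call $u\colon\rho E\to\rho F$ \emph{linear} if $u=f+g$ with $f\colon E\to F$ and $g\colon E\to\Phi F$. Let $\D'=\<\rho\D_\XX\>$, a triangulated subcategory of $\D_N$.

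\begin{lemma}\label{lem:linear}
Every object of $\D'$ is the cone of a linear morphism.
\end{lemma}
\begin{proof}
First consider the cone of any $u\colon\rho E\to\rho F$. Replacing $F$ by some $\Phi^kF$, we may write $u=u_0+\dots+u_r$ by degrees. If $r\ge2$, choose an isomorphism $t\colon\rho E\to\rho E'$ of degree $1$. The morphism
\[
    \begin{pmatrix}u-u_r&u_rt^{-1}\\-t&1\end{pmatrix}\colon\rho E\oplus\rho E'\longrightarrow\rho F\oplus\rho E'
\]
has degrees in $[0,r-1]$, and row and column operations turn it into $u\oplus1$. By induction, $\Cone(u)$ is the cone of a linear morphism.

Now let $M=\Cone(u)$ with $u=f+g$ linear, and let $a\colon\rho G\to M$. By induction on the number of extensions, it suffices to treat $\Cone(a)$. If $a$ lifts to $\rho F$, then $\Cone(a)$ is the cone of a morphism $\rho(E\oplus G)\to\rho F$ and we are done. The obstruction to lifting is the composite $h\colon\rho G[-1]\to M[-1]\to\rho E$, which satisfies $uh=0$. We remove it by changing the presentation of $M$.

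Let $F'$ be the cone of $(f,g)\colon E\to F\oplus\Phi F$. Applying $\rho$ gives a triangle whose second map $(j,j')\colon\rho F\oplus\rho F\to\rho F'$ has components of degrees $0$ and $-1$. The automorphism $(x,y)\mapsto(x+y,-x)$ of the middle term turns this triangle into
\[
    \rho E\xrightarrow{\ (u,\,-f)\ }\rho F\oplus\rho F\xrightarrow{\ (j',\,j'-j)\ }\rho F'.
\]
Thus $u'=j'-j$ is a homotopy pushout of $u$ along $f$. By \cite[Lemma~1.4.4]{N}, its cone is again $M$, with connecting map $M[-1]\to\rho E\xrightarrow{f}\rho F$. After replacing $F'$ by $\Phi^{-1}F'$, the morphism $u'$ is linear. The new obstruction is $fh=-gh$. If $h$ has degrees in $[b,c]$, then $fh$ has degrees in $[b,c]\cap[b+1,c+1]$. So the obstruction vanishes after finitely many such steps.
\end{proof}

\begin{lemma}\label{lem:heart}
Let $(Z,\cP)\in\cM_N$, and suppose that $\cA=\cP(\phi,\phi+1]$ is noetherian. Then $\cU_\phi=\<\rho\cP(>\phi)\>$ is the aisle of a bounded t-structure on $\D_N$. On the nonzero objects of its heart $\cB_\phi$, the charge $Z$ is nonzero with phase in $(\phi,\phi+1]$.
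\end{lemma}
\begin{proof}
Let $\cG$ be the class of $M\in\rho\cA*\rho\cA[1]$ such that $\Hom(\rho\cA[k],M)=0$ for all $k>0$ and $[M]=[\rho C]$ for some $0\ne C\in\cA$. Put $\cB=\<\cG\>$. Then $\rho\cA\subset\cB$, $\Hom(\cB[k],\cB)=0$ for $k>0$, and $Z$ has the stated property on $\cB$. We show that $\cB$ is a heart.

Let $u=f+g\colon\rho E\to\rho F$ be linear. Suppose that $f$ and $g$ restrict along $E'\to E$ and $F'\to F$ to a linear morphism $u'\colon\rho E'\to\rho F'$. Write $E/E'$ and $F/F'$ for the cones. The $3\times3$ lemma gives $u''\colon\rho(E/E')\to\rho(F/F')$, compatible with $u$, and a triangle
\begin{equation}\label{eq:33}
    \Cone(u')\to\Cone(u)\to\Cone(u'').
\end{equation}
If $\Hom(\rho E'[1],\rho(F/F'))=0$, as will be the case below, then $u''$ is unique. It is then the linear morphism induced by $f$ and $g$.

We claim that $\Cone(u)\in\cB[1]*\cB$ when $E,F\in\cA$. If $f$ is not injective, take $E'=\ker f$ and $F'=\Phi^{-1}g(E')$. If $g$ is not injective, take $E'=\ker g$ and $F'=f(E')$. In either case $u'$ comes from an epimorphism of $\cA$, so $\Cone(u')\in\rho\cA[1]$. Since $E$ is noetherian, repeated use of \eqref{eq:33} reduces us to injective $f$ and $g$. We may assume $F\ne0$, and we check that $\Cone(u)\in\cG$.
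\begin{itemize}
\item For $G\in\cA$ and $0\ne h\colon\rho G\to\rho E$ we have $uh\ne0$, because $f$ does not kill the component of $h$ of lowest degree. The long exact sequence now gives the required Hom-vanishing.
\item The maps $f$ and $g$ are not both invertible. Otherwise $F\cong\Phi F$, whereas $Z(F)\ne0$ and $K(\D_\XX)$ is free over $R$. So one of them has a cokernel $C\ne0$, and $[\Cone(u)]=[\rho C]$.
\end{itemize}
This proves the claim. It holds equally for each shift $\cA[i]$.

For arbitrary $E$ and $F$, apply \eqref{eq:33} to their truncations with respect to $\cA$. For large $m$ we obtain
\[
    \Cone(u)\in(\cB[m+1]*\cB[m])*(\cB[m]*\cB[m-1])*\dots*(\cB[1-m]*\cB[-m]).
\]
By Lemma~\ref{lem:linear} and (B1), $\cB$ is a heart in $\D'$. Its aisle is $\<\cB[k]\mid k\ge0\>=\cU_\phi$. Finally, a triangulated category with a bounded t-structure is idempotent complete \cite{LC}. So $\D'$ is thick, and $\D'=\D_N$.
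\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:rat}]
Consider the dense set of phases $\phi$ of nonzero Gaussian integers. For such $\phi$, the additive function $r=\Im(e^{-\bi\pi\phi}Z)$ is nonnegative on $\cP(\phi,\phi+1]$ and takes discrete values. Along an ascending chain $E_j\subset E$ in this heart, $r$ is eventually constant, say from $j=1$. The $E_j/E_1$ are then subobjects of the phase $\phi+1$ part of $E/E_1$, which has finite length. So the heart is noetherian, and Lemma~\ref{lem:heart} applies.

For such a phase $\psi\in(0,1)$ we have $\cU_0[1]\subset\cU_\psi\subset\cU_0$. These inclusions imply that $(\cB_0\cap\cB_\psi,\ \cB_0\cap\cB_\psi[-1])$ is a torsion pair in $\cB_0$ \cite[Lemma~1.1.2]{P}. It satisfies the phase inequalities of Lemma~\ref{lem:HN} for the stability function $Z$. For $M\in\cB_0$ and $\psi<\psi'$, a nonzero quotient $M^\psi/M^{\psi'}$ has phase in $(\psi,\psi']$, hence positive $\Im Z$. As $\Im Z$ is discrete, there are finitely many $M^\psi$. Lemma~\ref{lem:HN} gives a stability condition $(Z,\cQ)$ with
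\[
    \cQ(>\psi)=\cU_0[1]*(\cB_0\cap\cB_\psi)=\cU_\psi.
\]
Shifting, and taking unions over $\psi>\phi$, we get $\cQ(>\phi)=\<\rho\cP(>\phi)\>$ for all real $\phi$.
\end{proof}

%=========================================================
\section{Induction}\label{sec:ind}
%=========================================================
\subsection{Inducing from an $\XX$-baric heart}

Let $\D_\XX$ be Calabi-Yau-$\XX$, so that $\Hom(E,F)$ is dual to $\Hom(F,E[\XX])$. An \emph{$\XX$-baric heart} is a full triangulated subcategory $\cH$ such that $\Hom(\cH[k\XX],\cH)=0$ for $k>0$ and every object lies in some $\cH[k_1\XX]*\dots*\cH[k_m\XX]$ with $k_1>\dots>k_m$. This semiorthogonal decomposition gives $K(\D_\XX)=\bigoplus_kq^kK(\cH)$. Specializing at $q=1$ shows that $K(\cH)\cong\ZZ^n$. For $\ns=(\widehat Z,\np)\in\Stab\cH$ put
\[
    \gldim\ns=\sup\{\,\phi'-\phi\mid\Hom(\np(\phi),\np(\phi'))\ne0\,\}.
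\]
A nonzero morphism forces a nonzero morphism between some HN factors of its source and target. So moving the slicing by $\eps$ changes $\gldim$ by at most $2\eps$. Hence
\[
    \Omega_\cH=\{(\ns,s)\in\Stab\cH\times\CC\mid\gldim\ns+1<\Re s\}
\]
is open, and is a complex manifold of dimension $n+1$.

\begin{construction}[{\cite[Construction~5.2 and Definition~5.10]{IQ}}]
For $(\ns,s)\in\Omega_\cH$, let $Z\in V_s$ extend $\widehat Z$, and put
\[
    \cP(\phi)=\bigoplus_{k\in\ZZ}\np(\phi-k\Re s)[k\XX],\qquad \ind_\cH(\ns,s)=((Z,\cP),s).
\]
The set $\OStab\D_\XX$ is the union of the images of $\ind_\cH$ over all $\XX$-baric hearts $\cH$.
\end{construction}

Call a nonzero object $A\in\np(a)[k\XX]$ a \emph{block} of \emph{level} $k$ and phase $\phi(A)=a+k\Re s$. Its class is a nonzero element of $q^kK(\cH)$. The sorting argument in the next proof is that of \cite[Theorem~5.9]{IQ}.

\begin{lemma}\label{lem:ind}
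The pair $(Z,\cP)$ lies in $\QStab_s\D_\XX$, and $\ind_\cH$ is injective.
\end{lemma}
\begin{proof}
Put $\eta=\Re s-\gldim\ns-1>0$. For $E,F\in\cH$, duality shows that $\Hom(E,F[k\XX])$ vanishes unless $k\in\{0,1\}$, and is dual to $\Hom(F,E)$ for $k=1$. So for blocks $A,B$ of different levels,
\begin{equation}\label{eq:levels}
    \Hom(A,B)\ne0\quad\Longrightarrow\quad\phi(B)-\phi(A)\ge1+\eta.
\end{equation}
This gives the Hom-vanishing for $\cP$.

Refine the baric filtration of an object by $\ns$-HN filtrations. Its factors are now blocks, whose phases strictly decrease within each level. If consecutive factors $A,B$ have $\phi(A)\le\phi(B)$, then their levels differ, so $\Hom(B,A[1])=0$ by \eqref{eq:levels}. Their extension splits and they can be exchanged. Sorting the factors by phase, and summing those of equal phase, gives an HN filtration. So $(Z,\cP)$ is a stability condition, and it satisfies \eqref{eq:q}.

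For $|I|<\min(\eta,1)$, there are no morphisms or extensions between different levels in $\cP(I)$, by \eqref{eq:levels}. Hence
\begin{equation}\label{eq:split}
    \cP(I)=\bigoplus_k\np(I-k\Re s)[k\XX]
\end{equation}
as categories, which gives local finiteness. Take $\Gamma=K(\cH)$. Condition (S) follows from the support property of $\ns$, since $\nu$ and $|Z|$ both add over the levels of a semistable object. A semistable object with class in $\Gamma$ is a block of level $0$. This gives (H) with $N_0=1$. It also gives $\np(\phi)=\cP(\phi)\cap\cH$, so $\ind_\cH$ is injective.
\end{proof}

\subsection{Gluing the charts}

\begin{proof}[Proof of Theorem~A(3)]
We show that the maps $\ind_\cH$ form a holomorphic atlas. Suppose that $\ind_\cH(\ns,s)=\ind_{\cH'}(\ns',s)=(\sigma,s)$. Choose $c$ with $K(\cH')\subset\bigoplus_{|j|\le c}q^jK(\cH)$. A $\sigma$-stable object $S$ is indecomposable, so it is a block for both hearts, say of levels $k$ and $k'$. Since $0\ne[S]\in q^kK(\cH)\cap q^{k'}K(\cH')$, we have $|k-k'|\le c$.

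For $t$ near $s$, let $\cP_t$ and $\cP'_t$ be the slicings of $\ind_\cH(\ns,t)$ and $\ind_{\cH'}(\ns',t)$. Each such $S$ is semistable for both, with phases that differ by $(k-k')\Re(t-s)$. By \eqref{eq:split}, every block is an iterated extension of $\sigma$-stable objects of its own level and phase. So (B3) gives
\[
    d(\cP_t,\cP'_t)\le c\,|t-s|.
\]

Now let $(\nt,t)\in\Omega_\cH$ be near $(\ns,s)$. Extend the central charge of $\nt$ to $W\in V_t$. The restriction of $W$ to $K(\cH')$ is linear in the central charge of $\nt$, with coefficients that are Laurent polynomials in $e^{\bi\pi t}$. By Corollary~\ref{cor:chart}, it is the central charge of a point $\nt'\in\Stab\cH'$ near $\ns'$ that depends holomorphically on $(\nt,t)$. Both $\ind_\cH(\nt,t)$ and $\ind_{\cH'}(\nt',t)$ have central charge $W$. By (B3), inducing with a fixed parameter does not increase the distance $d$ between slicings. So their slicings are at distance at most
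\[
    d(\nt,\ns)+c\,|t-s|+d(\ns',\nt'),
\]
which is less than $1/4$ near $(\ns,s)$. By rigidity, $\ind_\cH(\nt,t)=\ind_{\cH'}(\nt',t)$. Thus the charts overlap in open sets, and the transition maps $(\nt,t)\mapsto(\nt',t)$ are holomorphic.

It remains to see that the resulting space is Hausdorff. The functions $s$, $Z(E)$ and $\phi^+(E)$, for $0\ne E\in\D_\XX$, separate points. The first two are clearly continuous. For the third, fix a point of a chart. For each block $A$ at that point, $\phi^\pm(A)$ are continuous on the chart. The object $E$ is an iterated extension of finitely many blocks of phase at most $\phi^+(E)$, which gives upper semicontinuity. It receives a nonzero morphism from a block of phase $\phi^+(E)$, which gives lower semicontinuity.
\end{proof}

\appendix
%=========================================================
\section{Two examples on the conventions}\label{sec:ex}
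%=========================================================
These examples are not used above. They explain why local finiteness is kept in the definition and why the lattice in (H) must be allowed to vary. In particular, they show that \cite[Lemma~3.11]{IQ} and \cite[Remark~3.9]{IQ} need further hypotheses. Let $\bk$ be a field.

\begin{example}[Local finiteness]
Let $\D_\XX$ be the bounded derived category of finitely generated graded $\bk[x,y]$-modules, with $\XX$ the grading shift $(-2)$. Then $K(\D_\XX)=\ZZ[u^{\pm1}]$ with $q=u^2$, and a module with Hilbert series $H_M$ has class $(1-u)^2H_M(u)$. Place all modules in phase $1$, and put $Z(M)=-H_M(1/2)$. Then \eqref{eq:q} and (S) hold with $z=1/4$ and $\Re s=0$. Condition (H) holds for $\Gamma=\ZZ+\ZZ u$, which contains no stable class $\pm u^j(1-u)^2$. The slicing is not locally finite.

For real $\eps\ne0$, the charge $W(M)=Z(M)+\bi\eps H_M(-1/2)$ has no lift within distance $1/4$. Indeed, the first HN factor of $\bk[x,y]$ would be a nonzero graded ideal $I$ at which $H_I(-1/2)/H_I(1/2)$ is extremal. But $(1-u)H_I=H_{I/xI}$ has nonnegative coefficients that are eventually $1$, so this ratio lies strictly between $\pm1/3$. The powers of $(x,y)$ approach both bounds.
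\end{example}

\begin{example}[A fixed lattice]
Let $\D_\XX$ be the bounded derived category of finite-dimensional graded modules over $\bk A_2\otimes\bk[x]/(x^2)$, with $\deg x=1$. Take $\XX=(-1)[1]$ and $s=1$. Let $S_1,S_2$ be the simple modules in degree $0$, and place all modules in phase $1/2$ with $Z(S_1)=Z(S_2)=\bi$. Let $\Gamma$ be spanned by $\gamma=[S_1]+[S_2]$ and $[S_1]+q\gamma$. It contains no stable class, so (H) holds. An arbitrarily small deformation makes the two-dimensional indecomposable $\bk A_2$-module $M$ stable. Since $[M]=\gamma$ and $\Hom(M,M[k\XX])\ne0$ for all $k\ge0$, condition (H) then fails for this $\Gamma$.
\end{example}

%=========================================================
\end{document}
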